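\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bs}{\mathbf s}
\newcommand{\tC}{\widetilde C}
\newcommand{\hy}{\hat y}

\begin{document}
\title{Geometric Structure of Affine Deligne-Lusztig Varieties via Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split reductive group and let $b$ be a translation element, for instance $b=1$.
The affine Deligne-Lusztig variety $X_\lambda(b)$ is covered by canonical dense open subsets of its irreducible components, which we call cores.
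We prove that a core indexed by a cluster monomial is smooth, and we describe it explicitly in terms of an arc space.
All cores are smooth, for all $\lambda$, if and only if the simple factors of $G$ have type $A_1,A_2,A_3,A_4$ or $B_2$.
For every other group, some $X_\lambda(1)$ has a non-normal irreducible component.
The same method shows that the components of type $A$ Springer fibers indexed by cluster monomials are smooth.
\end{abstract}

\section{Introduction}
Fix a finite field $k$ with algebraic closure $\bar k$.
Put $F=k((t))$, $L=\bar k((t))$, $\cO_F=k[[t]]$ and $\cO=\bar k[[t]]$, and write $\sigma$ for the Frobenius of $L$ over $F$.
Throughout, $G$ is a split connected reductive group over $k$ whose center is a torus, such as $\GL_n$, $\mathrm{GSp}_{2n}$ or an adjoint group.
We choose a Borel subgroup $B=TU$ with $T$ split, and set $K=G(\cO)$.

A dominant cocharacter $\lambda$ and an element $b\in G(L)$ determine the affine Deligne-Lusztig variety
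$$X_\lambda(b)=\{xK\in G(L)/K\mid x^{-1}b\sigma(x)\in Kt^\lambda K\},$$
a reduced subscheme of the affine Grassmannian.
The $\sigma$-centralizer $J_b$ of $b$ acts on it.

The set of irreducible components of $X_\lambda(b)$ is well understood.
Its $J_b$-orbits correspond to Mirkovi\'c-Vilonen cycles \cite{XZ,Nie,ZZ}, and the stabilizers are known \cite{XZ,HZZ}.
Much less is known about the components as varieties.
Explicit descriptions are available under conditions of Coxeter or Hodge-Newton type; see \cite{GH,GHN,CI,Shimada2} and the recent framework \cite{NSY}.
For $\GL_3$ and basic $b$, Shimada \cite{Shimada} treated all $\lambda$.
He embedded each component in a Schubert cell, and found that the components are smooth and are built from a finite list of varieties.
This raises two questions.
What governs such a list, and for which groups does this behavior persist?

In this paper, we take $G$ and $\lambda$ arbitrary and $b\in T(L)$.
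Up to $\sigma$-conjugacy, $b=t^\nu$ with $\nu$ dominant.
To an irreducible component $Z$ we attach a dense open subset $Z^\circ\subset Z$, its {\it core} (Definition \ref{core}).
The cores cover the whole variety:
$$X_\lambda(b)=\bigcup_Z Z^\circ .$$
If $b=1$, then $Z^\circ$ is the part of $Z$ lying in one Schubert cell, centered at the vertex fixed by the stabilizer of $Z$.
For $\GL_3$ these are exactly the varieties studied in \cite[Theorem 6.1]{Shimada}.

The structure of the cores comes from the cluster algebra of $U$.
Each component $Z$ determines an integral tropical point $\tau$ of $U$.
We say that $\tau$ is {\it of cluster type} if it lies in the cluster complex, so that it labels a cluster monomial (Definition \ref{clustertype}).
In that case $\tau$ determines an open subset $V_\tau\subset U$, defined by the non-vanishing of some variables of one cluster, and an action of $\mathbb G_m$ on $V_\tau$.
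We denote this action by $\tau$ as well.

\begin{theo}
\label{introA}
Let $b=t^\nu$ with $\nu$ dominant, and let $Z$ be an irreducible component of $X_\lambda(b)$ whose tropical point $\tau$ is of cluster type.
Then $Z^\circ$ is smooth.
It has an open covering by $J_b$-translates of connected components of
$$\{uK\mid u\in U(L),\ \ u^{-1}b\sigma(u)\in U(\cO)\,b\,\bigl(\tau(t)\cdot V_\tau(\cO)\bigr)\,U(\cO)\}.$$
\end{theo}

Our second theorem determines exactly when all cores are smooth.
Write $\Gr_\lambda=Kt^\lambda K/K$ and $S_\nu=U(L)t^\nu K/K$.

\begin{theo}
\label{introB}
The following are equivalent.
\begin{enumerate}[(i)]
\item Every simple factor of $G$ has type $A_1,A_2,A_3,A_4$ or $B_2$.
\item For all $\lambda$ and all $b\in T(L)$, every core of $X_\lambda(b)$ is smooth.
\item For all $\lambda$, every core of $X_\lambda(1)$ is normal.
\item For all $\lambda$ and $\nu$, every irreducible component of $S_\nu\cap\Gr_\lambda$ is smooth.
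\end{enumerate}
If these hold, then Theorem \ref{introA} applies to every component, and only finitely many varieties $V_\tau$ occur.
If they fail, then some $X_\lambda(1)$ has a non-normal irreducible component.
\end{theo}

For $\GL_n$ the condition is $n\le 5$.
The proof of Theorem \ref{introA} also applies to Springer fibers, over any algebraically closed field.
A standard tableau determines a tropical point by the explicit formula \eqref{tableau}.

\begin{coro}
\label{introC}
An irreducible component of a Springer fiber for $\GL_n$ is smooth if the tropical point of its standard tableau is of cluster type.
\end{coro}

Singular components first appear for $\GL_6$ \cite{Vargas}.
Fresse and Melnikov \cite{FM} classified the Jordan types for which all components are smooth.
Smoothness criteria for individual components are known for special tableaux or special shapes; see \cite{KP,Cummings} and the references there.

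Two limitations should be stated.
We prove nothing about the local structure of $Z$ along $Z\setminus Z^\circ$; such points lie in the cores of other components.
We also do not treat $\sigma$-conjugacy classes that do not meet $T(L)$, such as the superbasic ones in \cite{Shimada}.

The proof runs as follows.
A Lang map relates the cores to the components of $S_\nu\cap\Gr_\lambda$.
This reduction is due to \cite{GHKR} and \cite{XZ}.
We lift such a component to the loop group of $U$, where it contains a translate of the arc space of a cluster torus as a dense subset.
This is a variant of the parametrizations in \cite{Kamnitzer,BG,GS}.
A relation between Mirkovi\'c-Vilonen cycles and cluster monomials was predicted in \cite{AK}, and established for certain monomials in \cite{BGL}; these works concern bases of the coordinate ring of $U$.
The new step here is to determine the {\it closure} of the dense subset.
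For this we use a torus action which exists only after inverting some cluster variables, and the theta functions of \cite{GHKK} to show that these variables cannot degenerate.
For the converse, we produce a non-normal component from any seed containing a double arrow.

\section{Definition and Basic Properties}
Let $\alpha_i$ and $\omega_i$ $(1\le i\le r)$ be the simple roots and fundamental weights, and let $\rho=\sum_i\omega_i$.
Let $W$ be the Weyl group, $w_0$ its longest element, and $N=\dim U$.
We fix a pinning, with simple root subgroups $u_i\colon\mathbb G_a\to U$.
Let $\dot s_i$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and define $\dot w$ using any reduced word.
For an affine scheme $V$, we write $LV$ and $L^+V$ for the functors $R\mapsto V(R((t)))$ and $R\mapsto V(R[[t]])$.
Locally closed subsets carry the reduced structure.
In Sections \ref{orbits}, \ref{cluster} and \ref{MV}, the field $\bar k$ may be any algebraically closed field.

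\subsection{Semi-infinite Orbits in the Affine Grassmannian}
\label{orbits}
We recall the following facts from \cite[Section 3]{MV}; for arbitrary characteristic see \cite[Section 5.3]{Zhu}.
The variety $S_\nu\cap\Gr_\lambda$ is equidimensional of dimension $\langle\rho,\lambda+\nu\rangle$.
The number of its components is the multiplicity of $\nu$ in the irreducible representation of the dual group with highest weight $\lambda$.
Moreover, $S_\lambda\cap\overline{\Gr_\lambda}=U(\cO)t^\lambda K/K$ is open in $\Gr_\lambda$, and its translates by the $\dot w$ cover $\Gr_\lambda$.

For a cocharacter $\eta$ and $M>0$, set
$$U_\eta=t^{-\eta}U(\cO)t^\eta,\qquad U_{\eta,M}=t^{-\eta}\,\mathrm{Ker}\bigl(U(\cO)\to U(\cO/t^M)\bigr)\,t^\eta .$$
We view these as group schemes over $\bar k$.
The $U_\eta$ with $\eta$ dominant contain $U(\cO)$ and exhaust $U(L)$.
For large $M$ we have $U_{\eta,M}\subset U(\cO)$ and
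\begin{equation}
\label{dimU}
\dim U(\cO)/U_{\eta,M}=NM-\langle 2\rho,\eta\rangle .
\end{equation}

Assume $S_\nu\cap\Gr_\lambda\neq\emptyset$, and put
$$Y=Y_{\lambda,\nu}=\{u\in U(L)\mid t^\nu u\in Kt^\lambda K\}.$$
The map $u\mapsto t^\nu uK$ identifies $Y/U(\cO)$ with $S_\nu\cap\Gr_\lambda$.
For an irreducible component $C$ of $S_\nu\cap\Gr_\lambda$, let $\tC\subset Y$ be its inverse image.
It is irreducible and lies in some $U_\eta$.
Since the connected group $U(\cO)$ preserves $C$, we have $U_\nu\,\tC\,U(\cO)=\tC$.

For a dominant weight $\chi$, let $\Delta_\chi$ be the principal minor, the regular function with $\Delta_\chi(u^-hu)=\chi(h)$ on $U^-TU$.
If $\chi=\omega_i$, it is defined on the simply connected cover of the derived group.
For $u\in U$ set $\Delta_i(u)=\Delta_{\omega_i}(u\dot w_0)$, and let
$$V=\{u\in U\mid \Delta_1(u)\cdots\Delta_r(u)\neq0\}.$$
For $d\in\Z^r$, the conditions $\Delta_i(u)\in t^{d_i}R[[t]]^\times$ define a locally closed sub-ind-scheme $LV_d$ of $LU$.
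We write $v$ for the valuation of $L$.

\begin{lemm}
\label{bigcell}
Let $d_i=\langle\omega_i,w_0\lambda-\nu\rangle$ and $Y^*=Y\cap LV_d$.
\begin{enumerate}[(i)]
\item We have $v(\Delta_i)\geq d_i$ on $Y$. The set $Y^*$ is open in $Y$ and closed in $LV_d$.
\item We have $Y=U_\nu\,Y^*\,U(\cO)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Choose $e>0$ such that all $e\omega_i$ lie in the root lattice, and put $D_i(g)=\Delta_{e\omega_i}(g\dot w_0)$.
Then $D_i(t^\nu u)=t^{\langle e\omega_i,\nu\rangle}\Delta_i(u)^e$.

(i) The function $D_i$ is a matrix coefficient of the Weyl module of highest weight $e\omega_i$.
On this module, an element of $Kt^{\lambda'}K$ acts by a matrix whose entries have valuation at least $\langle e\omega_i,w_0\lambda'\rangle$.
This gives the inequality, and hence the openness.
If $\lambda'$ is dominant and $\lambda'\prec\lambda$, then $\langle\omega_i,w_0\lambda'\rangle>\langle\omega_i,w_0\lambda\rangle$ for some $i$.
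So $Y^*$ is defined in $LV_d$ by the closed condition $t^\nu uK\in\overline{\Gr_\lambda}$.

(ii) Let $u\in Y$.
The function
$$(a,a')\mapsto t^{-\langle e\omega_i,w_0\lambda\rangle}D_i(at^\nu ua')\bmod t$$
on $K\times K$ factors through a regular function on $G(\bar k)\times G(\bar k)$.
It is nonzero because $Kt^\lambda K$ contains $t^{w_0\lambda}\dot w_0^{-1}$.
It is semi-invariant under the opposite Borel subgroup $B^-$, acting on the left of $a$ and on the right of $a'$.
As $B^-U$ and $UB^-$ are dense in $G$, it is nonzero on $U(\bar k)\times U(\bar k)$.
A general pair $(a,a')$ in this product works for every $i$, and then $(t^{-\nu}at^\nu)ua'\in Y^*$.
\end{proof}

We set $\tC^*=\tC\cap Y^*$.
It is open in $\tC$ and closed in $LV_d$, and its translates under $U_\nu\times U(\cO)$ cover $\tC$.

\subsection{Irreducible Components and Their Cores}
\label{cores}
The material of this subsection is essentially contained in \cite{GHKR} and \cite[Section 4.4]{XZ}.
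We give proofs of the precise form we need.

Let $b=t^\nu$ with $\nu$ dominant.
Then $J_b$ is the group of $F$-points of the Levi subgroup centralizing $\nu$.
Define
$$\psi\colon U(L)\to U(L),\qquad \psi(u)=b^{-1}u^{-1}b\sigma(u).$$
For $u\in U(L)$, we have $uK\in X_\lambda(b)$ if and only if $\psi(u)\in Y$.
Thus $X_\lambda(b)\cap S_0$ is the union of the closed subsets
$$X_C=\{uK\mid u\in U(L),\ \psi(u)\in\tC\},$$
where $C$ runs over the components of $S_\nu\cap\Gr_\lambda$.
These are well defined because $U_\nu\tC U(\cO)=\tC$.

\begin{prop}
\label{Lang}
Let $\eta$ be dominant with $\tC\subset U_{\eta+\nu}$, and put $X_{C,\eta}=X_C\cap U_\eta K/K$.
\begin{enumerate}[(i)]
\item The variety $X_C$ is the disjoint union of the open and closed subsets $jX_{C,\eta}$ for $j\in(J_b\cap U(L))/(J_b\cap U_\eta)$.
\item For large $M$ there are morphisms
$$X_{C,\eta}\longleftarrow E\longrightarrow \tC/U_{\eta+\nu,M}\longrightarrow C.$$
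The outer ones are torsors under $U(\cO)/U_{\eta,M}$ and $U(\cO)/U_{\eta+\nu,M}$.
The middle one is an \'etale torsor under a finite quotient of $J_b\cap U_\eta$.
\end{enumerate}
In particular, $X_C$ is equidimensional of dimension $\langle\rho,\lambda-\nu\rangle$, and it is smooth (resp.\ normal) if and only if $C$ is.
The group $J_b\cap U_\eta$ permutes the irreducible components of $X_{C,\eta}$ transitively.
\end{prop}
\begin{proof}
Since $\nu$ is dominant, $\sigma_b=\mathrm{Ad}(b)\circ\sigma$ preserves $U_\eta$ and $U_{\eta,M}$.
Its differential on $U_\eta/U_{\eta,M}$ vanishes.
By Lang's argument, $u\mapsto u^{-1}\sigma_b(u)$ is an \'etale torsor over this group under the finite group of fixed points.
The same holds for the groups $U_{\eta,M}/U_{\eta,M'}$.
Passing to the limit, the Lang map is surjective on $U_\eta$ and on $U_{\eta,M}$.
Hence every fixed point in $U_\eta/U_{\eta,M}$ lifts to $J_b\cap U_\eta$.

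The map $\psi$ is the Lang map followed by the isomorphism $\mathrm{Ad}(b^{-1})\colon U_\eta\to U_{\eta+\nu}$.
Taking for $E$ the inverse image of $\tC/U_{\eta+\nu,M}$ proves (ii).

The fibers of $\psi$ are the cosets $(J_b\cap U(L))u$, and $\psi(U_\eta)\supset\tC$.
So the closed subsets in (i) partition $X_C$.
As $J_b\cap U_\eta$ is compact and open in $J_b\cap U(L)$, each $U_{\eta'}K/K$ meets only finitely many of them.
This proves (i).
The dimension follows from \eqref{dimU}.
\end{proof}

The translates of $S_0$ by the elements $t^\eta\in J_b$ partition the affine Grassmannian into locally closed subsets.
It follows that $X_\lambda(b)$ is equidimensional, and that the closure of an irreducible component of $X_C$ is an irreducible component of $X_\lambda(b)$.
Its $J_b$-orbit depends only on $C$, and every $J_b$-orbit of components arises in this way.
By \cite{XZ,Nie,ZZ}, the number of these orbits is the weight multiplicity, which is also the number of $C$.
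Thus each component $Z$ of $X_\lambda(b)$ comes from a unique $C=C(Z)$.

\begin{defi}
\label{core}
The {\it core} $Z^\circ$ of $Z$ is the union of those sets $Z\cap jS_0$, $j\in J_b$, which are dense in $Z$.
\end{defi}

Each of these sets is open in $Z$, and is the translate by $j$ of an irreducible component of $X_{C(Z)}$.
Conversely, every irreducible component of $X_\lambda(b)\cap t^\eta S_0$ lies in a core.
So the cores cover $X_\lambda(b)$.

For $b=1$, the stabilizer of a component is a hyperspecial subgroup of $G(F)$ (\cite[Theorem 4.4.14]{XZ}, \cite[Theorem A]{HZZ}).
Since the center of $G$ is a split torus, this subgroup is conjugate to $G(\cO_F)$.

\begin{prop}
\label{b=1}
Let $Z$ be a component of $X_\lambda(1)$ stable under $G(\cO_F)$, and let $\Gr_\mu$ be the Schubert cell containing its generic point.
Then $Z^\circ=Z\cap\Gr_\mu$.
Moreover, $Z^\circ$ is smooth (resp.\ normal) if and only if $C=C(Z)$ is.
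\end{prop}
\begin{proof}
The subset $Z\cap S_\mu$ is open in $Z$, and its translates by the $\dot w$ cover $Z\cap\Gr_\mu$.
In particular it is dense in $Z$.
By the Iwasawa decomposition, the sets $jS_0$ are the sets $\kappa S_\eta$ with $\kappa\in G(\cO_F)$.
The intersection $Z\cap\kappa S_\eta=\kappa(Z\cap S_\eta)$ is dense exactly when $\eta=\mu$.
This proves the first assertion.

Now $D=t^{-\mu}(Z\cap S_\mu)$ is an irreducible component of $X_C$.
It is contained in $U_\mu K/K$ and stable under $J_1\cap U_\mu$.
All components of $X_C$ are translates of $D$ under $J_1\cap U(L)$, so $\psi$ maps the inverse image of $D$ onto $\tC$.
Hence $\tC\subset U_\mu$, and Proposition \ref{Lang} applies with $\eta=\mu$.
Its last assertion gives $D=X_{C,\mu}$, and the result follows from its part (ii).
\end{proof}

\section{The Cluster Structure of $U$}
\label{cluster}
We use the conventions of \cite{BFZ,FZ}, with frozen variables inverted.

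\subsection{Seeds}
Fix a reduced word $(i_1,\ldots,i_N)$ of $w_0$.
Let $j^-$ and $j^+$ be the previous and next positions carrying the letter $i_j$.
If there is none, put $j^-=0$ or $j^+=\infty$, respectively.
Set
$$g_j=u_{i_1}(z_1)\dot s_{i_1}\cdots u_{i_j}(z_j)\dot s_{i_j}.$$
The map $z\mapsto u=g_N\dot w_0^{-1}$ is an isomorphism $\mathbb A^N\cong U$ over $\Z$.
Up to sign, $z_j$ is the coordinate of the root $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$.
The {\it initial cluster} consists of the functions
$$x_j=\Delta_{\omega_{i_j}}(g_j)=\Delta_{\omega_{i_j}}(u\,\dot s_{i_1}\cdots\dot s_{i_j}).$$
Let $\xi$ be a highest weight vector of weight $\omega_i$.
Then $u_i(z)\dot s_i\xi=z\xi+\dot s_i\xi$, and $u_{i'}(z)\dot s_{i'}$ fixes $\xi$ for $i'\neq i$.
With $x_0=1$, we therefore have
\begin{equation}
\label{triangular}
x_j=x_{j^-}z_j+p_j,\qquad p_j\in\Z[z_1,\ldots,z_{j-1}].
\end{equation}

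The index $l$ is {\it mutable} if $l^+<\infty$.
The other $x_j$ are the frozen variables, and they are $\Delta_1,\ldots,\Delta_r$.
We record the exchange matrix $(b_{jl})$ of a seed by the monomials $\hy_l=\prod_jx_j^{b_{jl}}$ for mutable $l$.
With $a_{ii'}=\langle\alpha_{i'},\alpha_i^\vee\rangle$, the initial seed is given by
\begin{equation}
\label{matrix}
\hy_l=x_{l^-}x_{l^+}^{-1}\prod_{l<j<l^+<j^+}x_j^{-a_{i_ji_l}}\prod_{j<l<j^+<l^+}x_j^{a_{i_ji_l}}.
\end{equation}
A {\it seed} $\bs$ is one obtained from this by mutations.
The set of seeds does not depend on the reduced word \cite[Section 1.1]{SW}.
For any seed we again write $x_j$, $b_{jl}$ and $\hy_l$.
We denote by $\mathcal L_\bs$ the ring of Laurent polynomials over $\Z$ in its cluster, by $\bs_l$ the mutation of $\bs$ at $l$, and by $x_l'$ the new variable.

\begin{lemm}
\label{upper}
Let $A=\Z[V]$, and let $\bs$ be a seed.
\begin{enumerate}[(i)]
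\item The columns of $(b_{jl})$ are part of a basis of $\Z^N$.
\item We have $A=\mathcal L_\bs\cap\bigcap_l\mathcal L_{\bs_l}$, and $A$ contains all cluster variables.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) In \eqref{matrix}, the last variable occurring in $\hy_l$ is $x_{l^+}$, with exponent $-1$.
This settles the initial seed.
A mutation multiplies $(b_{jl})$ on both sides by invertible integer matrices.

(ii) By (i) and \cite[Corollary 1.9]{BFZ}, the intersection is the upper cluster algebra $A'$, which is independent of $\bs$ and contains all cluster variables.
By \cite[Theorem 2.10]{BFZ}, we have $A\otimes\mathbb C=A'\otimes\mathbb C$.
(That theorem is stated for the double Bruhat cell $T\times V$. Its $r$ additional frozen variables are the coordinates of $T$, and we set them equal to $1$.)

Let $\mathcal L$ be the Laurent ring of the initial seed.
It remains to see that $\mathcal L/A$ and $\mathcal L/A'$ are torsion-free.
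For $A'$ this is Gauss's lemma, since the exchange binomials are primitive.
For $A$, formula \eqref{triangular} shows that $\mathcal L=A[x_1^{-1},\ldots,x_N^{-1}]$.
So the domain $A/pA$ embeds in its nonzero localization $\mathcal L/p\mathcal L$ for every prime $p$.
\end{proof}

For a set $I$ of mutable indices of $\bs$, put
$$A_I=A[x_j^{-1}\mid j\notin I],\qquad V_I=\mathrm{Spec}(A_I\otimes\bar k)\subset V.$$
Thus $V_\emptyset$ is the cluster torus of $\bs$.
The next lemma uses the idea of cluster localization from \cite{Muller}.

\begin{lemm}
\label{graded}
We have $A_I=\mathcal L_\bs\cap\bigcap_{l\in I}\mathcal L_{\bs_l}$.
If the $x_j$ are given integer degrees such that $\deg\hy_l=0$ for all $l\in I$, then $A_I$ is a graded subring of $\mathcal L_\bs$.
\end{lemm}
\begin{proof}
One inclusion is clear.
Let $f$ lie in the intersection, and multiply it by a high power of $\prod_{j\notin I}x_j$.
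The product still lies in the intersection.
For mutable $l\notin I$ it involves no negative power of $x_l$, so it also lies in $\mathcal L_{\bs_l}$.
By Lemma \ref{upper} it belongs to $A$.

Under the assumption on degrees, the exchange binomial $x_lx_l'$ is homogeneous for $l\in I$.
Then $\mathcal L_\bs$ and $\mathcal L_{\bs_l}$ are graded subrings of $\mathcal L_\bs[(x_lx_l')^{-1}]$, and so is their intersection.
\end{proof}

\begin{lemm}
\label{inverse}
For every seed and every mutable $l$, there exist $f_l\in A$ and a polynomial $P_l$ over $\Z$ in the $\hy_m$ such that
$$x_lf_l=1+\hy_l\,P_l(\hy).$$
\end{lemm}
\begin{proof}
The initial seed admits a green-to-red sequence \cite[Theorem 1.3 and Section 4]{SW}.
This property is invariant under mutation, and it means that each $-e_l$ is the $g$-vector of a cluster variable; see \cite[Proposition 5.1.4]{Qin1}, \cite[Section 2]{Qin2} and \cite{LP}.
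Here $e_l$ is the $l$-th standard basis vector.
By \cite[Corollary 6.3]{FZ}, after multiplication by a Laurent monomial in the frozen variables this cluster variable becomes $f_l=x_l^{-1}\Phi(\hy)$, where $\Phi$ is its $F$-polynomial.

By \cite[Theorem 4.9]{GHKK}, $x_l^{-1}\Phi(\hy)$ is a theta function.
That is, it is the sum of the final monomials of the broken lines with initial monomial $x_l^{-1}$ and a fixed general endpoint in the positive chamber.
The unbent line contributes $x_l^{-1}$.

Each wall has a primitive normal vector $\delta$ with non-negative entries, and its function is a power series in $\hy^\delta$ with constant term $1$.
At a bend, the monomial $x^g$ is multiplied by a non-constant term of a power of this function.
The exponent of the power is proportional to the pairing of $\delta$ with $g$.
At the first bend we have $g=-e_l$, so $\delta_l>0$ and the term is divisible by $\hy_l$.
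Later bends multiply by further monomials in the $\hy_m$ with non-negative exponents.
Hence $\hy_l$ divides $\Phi-1$.
\end{proof}

\subsection{Tropical Points}
Write $[a]_+=\max\{a,0\}$.
Following \cite{FG}, a {\it tropical point} $\tau$ assigns to each seed a vector $(\tau_j)\in\Z^N$.
Mutation at $l$ changes only $\tau_l$, by the rule
$$\tau_l+\tau_l'=\min\Bigl\{\sum_j[b_{jl}]_+\tau_j,\ \sum_j[-b_{jl}]_+\tau_j\Bigr\}.$$
The vector of one seed can be chosen arbitrarily, and it determines the others.
For mutable $l$ put $c_l=\sum_j b_{jl}\tau_j$.
This is the degree of $\hy_l$ for the grading $\deg x_j=\tau_j$.

\begin{defi}
\label{clustertype}
A tropical point $\tau$ is {\it of cluster type} if there is a seed in which $c_l\geq0$ for all mutable $l$.
We then choose such a seed, and set $I=\{l\mid c_l=0\}$ and $V_\tau=V_I$.
By Lemma \ref{graded}, the grading $\deg x_j=\tau_j$ defines an action of $\mathbb G_m$ on $V_\tau$, which we denote by $\tau$.
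\end{defi}

Under mutation at $l$, we have $c_l'=-c_l$ and
$$c_m'=c_m+[b_{lm}]_+c_l-b_{lm}\min\{c_l,0\}\qquad(m\neq l).$$
This is the rule by which $g$-vectors for the transposed exchange matrix depend on the initial seed (\cite[Conjecture 7.12]{FZ}, proved by \cite{NZ} and \cite{GHKK}).
So $\tau$ is of cluster type if and only if $(c_l)$ is the $g$-vector of a cluster monomial for the transposed matrix.

\begin{prop}
\label{dichotomy}
\begin{enumerate}[(i)]
\item If all simple factors of $G$ have type $A_1,\ldots,A_4$ or $B_2$, then there are finitely many seeds, and every tropical point is of cluster type.
\item Otherwise some seed has mutable indices $l,m$ with $b_{lm}=-b_{ml}=2$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The cluster algebra is of finite type by \cite[Proposition 2.26]{BFZ}.
In finite type, the $g$-vector cones form a complete fan \cite[Section 10]{Reading}.

(ii) The Dynkin diagram contains one of type $G_2,B_3,C_3,D_4$ or $A_5$.
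Each of these has Coxeter number $6$, so the cube of a bipartite Coxeter word is reduced.
We let our reduced word begin with such a cube.
Join two mutable indices by an edge of weight $|b_{jl}b_{lj}|$, oriented $j\to l$ if $b_{jl}>0$.
We will pass freely to principal submatrices, which commutes with mutation.
We also use that the orientation of a tree can be changed at will by mutations at sinks and sources.

We first find a star with center $m$, one leaf $l$ of weight $1$, and further leaves of total weight $3$.
In the first four types, write the Coxeter word as $(i_1,\ldots,i_e,i)$, where $i$ is adjacent to all the other letters.
By \eqref{matrix}, the positions $1,\ldots,e$, $m=e+1$ and $l=2e+2$ form such a star.

In type $A_5$, use the Coxeter word $(1,3,5,2,4)$.
The positions $1,2,3,4,5,9,10$ form a tree in which $4$ is joined to $1,2,9$ and $5$ is joined to $2,3,10$.
Orient it so that $4\to2\to5$, $5\to3$ and $5\to10$.
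Mutate at $2$ and discard it, and then do the same at $5$.
What remains is a star with center $4$ and four leaves of weight $1$.

Now orient the star so that $l\to m$ and $m\to j$ for the other leaves $j$.
After mutation at $m$, we have $b_{lm}=-1$ and $l\to j\to m$, and $b_{lj}b_{jm}$ is the weight of the leaf $j$.
These $j$ remain pairwise non-adjacent.
Mutating at all of them gives $b_{lm}=-1+3=2$.
Mutation preserves the symmetrizer, so $b_{ml}=-2$.
\end{proof}

\section{Geometric Structure of Mirkovi\'c-Vilonen Cycles}
\label{MV}

\subsection{Loops Attached to a Tropical Point}
Let $\tau$ be a tropical point, and let $d\in\Z^r$ be the vector of its frozen coordinates.
For a seed $\bs$, the conditions
$$x_j(u)\in t^{\tau_j}R[[t]]^\times\qquad(1\le j\le N)$$
define a locally closed subscheme $\Theta_\bs(\tau)\subset LV_d$.
It is isomorphic to $L^+\mathbb G_m^N$ and lies in some $U_\eta$.

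On $\Theta_\bs(\tau)$ we have $v(x_l')\geq\tau_l'$.
Equality holds on a non-empty open subset, because the two monomials in the exchange relation are distinct.
So $\Theta_\bs(\tau)\cap\Theta_{\bs_l}(\tau)$ is dense in both.
Hence the closure
$$\Sigma(\tau)=\overline{\Theta_\bs(\tau)}\subset LV_d$$
does not depend on $\bs$.

\begin{lemm}
\label{dimension}
Let $\bs$ be the initial seed and assume $\Theta_\bs(\tau)\subset U_\eta$.
For large $M$, the set $\Theta_\bs(\tau)$ is a union of cosets of $H=U_{\eta,M}$, and
$$\dim\Theta_\bs(\tau)/H=\dim U(\cO)/H-\sum_id_i .$$
\end{lemm}
\begin{proof}
The group $U_\eta$ is defined by $v(z_j)\geq-\langle\beta_j,\eta\rangle$.
A coset of $H$ is given by the classes of the $z_j$ modulo $t^{M-\langle\beta_j,\eta\rangle}$.
As the $x_j$ are polynomials in $z$, the conditions $v(x_j)=\tau_j$ depend only on these classes when $M$ is large.

Put $\tau_0=0$.
By \eqref{triangular}, once $z_1,\ldots,z_{j-1}$ are chosen, the $j$-th condition reads
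$$z_j\in-p_j/x_{j^-}+t^{\tau_j-\tau_{j^-}}\cO^\times .$$
This contributes $M-\langle\beta_j,\eta\rangle-\tau_j+\tau_{j^-}$ to the dimension.
The sum over $j$ is $NM-\langle2\rho,\eta\rangle-\sum_id_i$.
\end{proof}

\begin{prop}
\label{tropical}
\begin{enumerate}[(i)]
\item For each component $C$ of $S_\nu\cap\Gr_\lambda$, there is a unique tropical point $\tau$ with $\tC^*=\Sigma(\tau)$.
\item For each tropical point $\tau$, there are $\lambda$ and a component $C$ of $S_0\cap\Gr_\lambda$ with $\tC^*\cong\Sigma(\tau)$.
\end{enumerate}
\end{prop}
\begin{proof}
We work with the initial seed and drop it from the notation.

(i) A coset of $U(\cO)$ is Zariski dense in $U_L$, so $x_j$ does not vanish identically on $\tC$.
Since $\tC$ lies in some $U_\eta$, the function $v(x_j)$ has a minimum $\tau_j$ on $\tC$, attained on a dense open subset.
This is the only possible choice of $\tau$.

By Lemma \ref{bigcell}, the frozen coordinates of $\tau$ are $d_i=\langle\omega_i,w_0\lambda-\nu\rangle$.
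The set $\tC\cap\Theta(\tau)$ is open and dense in $\tC^*$.
It is closed in $\Theta(\tau)$, because $\tC^*$ is closed in $LV_d$.
Take $H=U_{\eta,M}$ with $\eta$ and then $M$ large.
Since $\sum_id_i=-\langle\rho,\lambda+\nu\rangle$, Lemma \ref{dimension} gives
$$\dim\Theta(\tau)/H=\dim U(\cO)/H+\dim C=\dim\tC/H.$$
As $\Theta(\tau)$ is irreducible, it is contained in $\tC^*$.
Taking closures in $LV_d$ proves (i).

(ii) An element $u\in V$ can be written uniquely as $u=u'h\dot w_0^{-1}u''$, with $u',u''\in U^-$ and $h=\prod_i\alpha_i^\vee(\Delta_i(u))$.
The coordinates of $u'$ and $u''$ are regular functions on $V$, so their valuations are bounded below on $\Theta(\tau)$.
For sufficiently dominant $\eta$, the elements $t^{-\eta}u't^\eta$ and $t^{-\eta}u''t^\eta$ therefore lie in $K$ for all $u\in\Theta(\tau)$.
It follows that
$$t^{-\eta}\Theta(\tau)t^\eta\subset Y^*_{\lambda,0},\qquad\lambda=\eta-w_0\eta+w_0\sum_id_i\alpha_i^\vee .$$
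The $x_j$ are eigenvectors for conjugation by $T$, so the left side is $\Theta(\tau')$ for some $\tau'$.
By Lemma \ref{dimension}, it has full dimension in $Y^*_{\lambda,0}$ modulo a suitable $H$.
Hence its closure $t^{-\eta}\Sigma(\tau)t^\eta$ is of the form $\tC^*$.
\end{proof}

We call $\tau$ in (i) the {\it tropical point of $C$}.

\subsection{The Cluster Case}

\begin{theo}
\label{arcs}
If $\tau$ is of cluster type, then
$$\Sigma(\tau)=\tau(t)\cdot L^+V_\tau .$$
A component $C$ of $S_\nu\cap\Gr_\lambda$ whose tropical point is of cluster type is smooth.
\end{theo}
\begin{proof}
Let $\bs$ and $I$ be as in Definition \ref{clustertype}, and let $A_{I,e}$ be the part of $A_I$ of degree $e$.
Consider the $\cO$-algebra
$$\mathcal R=\bigoplus_{e\in\Z}A_{I,e}\otimes t^{-e}\cO\ \subset\ A_I\otimes L.$$
For a $\bar k$-algebra $R$, the $R$-points of $\Sigma'=\tau(t)\cdot L^+V_\tau$ are the $u\in V_\tau(R((t)))$ such that $a(u)\in R[[t]]$ for all $a\in\mathcal R$.
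We claim that $\Sigma'$ equals the closed subfunctor $\Sigma''$ of $LV_d$ defined by
$$a(u)\in R[[t]]\quad\text{for all }a\in\mathcal R\cap(A\otimes L).$$

Clearly $\Sigma'\subset\Sigma''$.
Conversely, let $u\in\Sigma''(R)$, and let $l\notin I$ be mutable.
The element $X_l=t^{-\tau_l}x_l$ is a unit of $\mathcal R$.
We have $c_l>0$, and $c_m\geq0$ for all $m$.
So by Lemma \ref{inverse}, every homogeneous component of $x_lf_l-1$ has positive degree.
These components lie in $A_I$ by Lemma \ref{graded}, whence $x_lf_l-1\in t\mathcal R$.
Thus the three elements
$$X_l,\qquad t^{\tau_l}f_l,\qquad t^{-1}(x_lf_l-1)$$
belong to $\mathcal R\cap(A\otimes L)$.
Evaluating them at $u$ shows that $X_l(u)\in R[[t]]^\times$.
In particular $u\in V_\tau(R((t)))$.
Every $a\in\mathcal R$ is carried into $\mathcal R\cap(A\otimes L)$ by a monomial in these $X_l$.
Hence $a(u)\in R[[t]]$, which proves the claim.

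So $\Sigma'$ is a closed subscheme of $LV_d$.
Since $V_\tau$ is open in $\mathbb A^N$, we have $\Sigma'\cong V_\tau\times\mathbb A^\infty$.
This scheme is integral and formally smooth.
It contains $\Theta_\bs(\tau)=\tau(t)\cdot L^+V_\emptyset$ as a dense open subset, so $\Sigma'=\Sigma(\tau)$.

Suppose that $\tC^*=\Sigma(\tau)$, and take $H=U_{\eta,M}$ with $\eta$ and then $M$ large.
The projection $U_\eta\to U_\eta/H$ has a section, so $\tC^*\cong(\tC^*/H)\times H$.
Thus the variety $\tC^*/H$ is a retract of a formally smooth scheme, and is therefore smooth.
Its translates cover $\tC/H$, which is a torsor over $C$ under $U(\cO)/H$.
Hence $C$ is smooth.
\end{proof}

\subsection{A Non-normal Component}
The following computation is modeled on the punctual Hilbert scheme of length $4$ in the plane, but it uses nothing about that scheme.

\begin{prop}
\label{nonnormal}
Assume that some seed has mutable indices $1,2$ with $b_{12}=-b_{21}=2$.
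Then $S_0\cap\Gr_\lambda$ has a non-normal component for some $\lambda$.
\end{prop}
\begin{proof}
If $C$ is normal, then so is $\tC^*\cong(\tC^*/H)\times H$.
By Proposition \ref{tropical} (ii), it is enough to find $\tau$ such that $\Sigma(\tau)$ is not normal.

We first describe $V_I$ for $I=\{1,2\}$.
Let $\mathcal M$ be the group of Laurent monomials in $x_3,\ldots,x_N$.
Write
$$\hy_1^{-1}=m_2x_2^2,\qquad\hy_2=m_1x_1^2,\qquad m_1,m_2\in\mathcal M.$$
By Lemma \ref{upper} (i), $m_1$ and $m_2$ are independent in $\mathcal M/\mathcal M^2$.
Multiplying $x_1$ and $x_2$ by elements of $\mathcal M$ changes $m_1$ and $m_2$ by arbitrary squares.
So we may assume that they are part of a basis of $\mathcal M$.
After rescaling $x_1'$ and $x_2'$, the exchange relations are
$$x_1x_1'=1+m_2x_2^2,\qquad x_2x_2'=1+m_1x_1^2.$$
For an acyclic seed with coprime exchange binomials, the upper and lower bounds agree \cite[Theorem 1.18]{BFZ}.
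By Lemma \ref{graded}, this says that $A_I=\Z[\mathcal M][x_1,x_1',x_2,x_2']$.
Put $\zeta=x_1'x_2'-m_1m_2x_1x_2$.
Then $x_1'=\zeta x_2-m_1x_1$ and $x_2'=\zeta x_1-m_2x_2$, and we get
$$V_I\cong\{m_1x_1^2-\zeta x_1x_2+m_2x_2^2=-1,\ \ m_1m_2\neq0\}\times\mathbb G_m^{N-4}.$$

Next we choose $\tau$.
By Lemma \ref{upper} (i), we can take $c_1=4$, $c_2=-4$ and all other $c_l$ as large as we like.
We take them so large that, for mutable $l\notin I$, every monomial of $\hy_lP_l(\hy)$ in Lemma \ref{inverse} has positive degree.
Then the closed conditions
$$v(x_l)\geq\tau_l,\qquad v(f_l)\geq-\tau_l,\qquad v(x_lf_l-1)>0$$
hold on $\Theta=\Theta_\bs(\tau)$, and hence on $\Sigma(\tau)$.
They force $v(x_l)=\tau_l$.
So the closure $\Sigma(\tau)$ can be computed in the coordinates of $V_I$.

Multiply $x_1$, $x_2$ and the basis of $\mathcal M$ by powers of $t$ so that they become units on $\Theta$.
Denote the first two by $X_1,X_2$.
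The equation of $V_I$ takes the form
\begin{equation}
\label{quadric}
X_1^2-PX_1X_2+QX_2^2=t^4E,
\end{equation}
where $P,Q,E$ are $\zeta/m_1$, $m_2/m_1$, $-1/m_1$ times powers of $t$.
The set $\Theta$ is the locus where $X_1,X_2,Q,E$ and the $N-4$ remaining coordinates lie in $\cO^\times$.
On $\Sigma(\tau)$ we thus have $X_1,X_2,P\in\cO$, while the other coordinates are units.

Write $\theta=X_1/X_2=\sum_{e\geq0}\theta_et^e$.
The $\theta_e$ are regular on $\Theta$, and so they are rational functions on $\Sigma(\tau)$.
Let $\Sigma_1\subset\Sigma(\tau)$ be the open subset where the coefficient $\xi$ of $t$ in $X_2$ is nonzero.
We show that $\theta_1$ is integral over the ring of regular functions on $\Sigma_1$.

By \eqref{quadric}, we have $\theta^2-P\theta+Q\equiv0\bmod t^4$.
The constant term shows that $\theta_0$ is integral.
Put $a=\theta_0+\theta_1t$, so that $(\theta-a)^2\equiv0\bmod t^4$.
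Subtracting the two congruences and multiplying by $X_2$, we obtain
$$(P-2a)X_1+(a^2-Q)X_2\equiv0\mod t^4.$$
The coefficient of $t^3$ is a quadratic equation for $\theta_1$ with leading coefficient $\xi$.
Its other coefficients are polynomials in $\theta_0$ and regular functions.
Hence $\theta_1$ is integral on $\Sigma_1$.

Finally, we show that $\theta_1$ is not regular on $\Sigma_1$.
For $(\gamma,\delta)\in\mathbb A^1\times\mathbb G_m$ with $\gamma^2\delta^2\neq1$, set
\begin{gather*}
X_2=\gamma+t,\qquad X_1=X_2+\delta(\gamma^2+2\gamma t),\\
P=2,\qquad Q=1-\delta^2(\gamma^2+2\gamma t-t^2),\qquad E=\delta^2,
\end{gather*}
and let the remaining coordinates be $1$.
The identity
$$(\gamma^2+2\gamma t)^2-(\gamma^2+2\gamma t-t^2)(\gamma+t)^2=t^4$$
shows that \eqref{quadric} holds.
For $\gamma\neq0$ the point lies in $\Theta$, and we always have $\xi=1$.
So this family is a morphism to $\Sigma_1$.
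For $\gamma\neq0$ we have
$$\theta=1+\delta(\gamma+t)-\frac{\delta t^2}{\gamma+t},\qquad\text{so}\qquad\theta_1=\delta .$$
If $\theta_1$ were regular on $\Sigma_1$, its pullback to the curve $\gamma=0$ would also be $\delta$.
But on that curve the morphism factors through $\delta\mapsto\delta^2$, and $\delta\notin\bar k[\delta^{\pm2}]$.
Therefore $\Sigma(\tau)$ is not normal.
\end{proof}

\section{Geometric Structure of Affine Deligne-Lusztig Varieties}
The tropical point of a component $Z$ of $X_\lambda(t^\nu)$ is by definition that of $C(Z)$.

\begin{proof}[Proof of Theorem \ref{introA}]
Let $C=C(Z)$.
By Theorem \ref{arcs} and Lemma \ref{bigcell}, $C$ is smooth and
$$b\,\tC=U(\cO)\,b\,\bigl(\tau(t)\cdot V_\tau(\cO)\bigr)\,U(\cO).$$
So the variety displayed in the theorem is $X_C$.
It is smooth by Proposition \ref{Lang}, and thus its irreducible components are its connected components.
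As noted after Definition \ref{core}, $Z^\circ$ has an open covering by $J_b$-translates of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introB}]
Assume (i).
By Proposition \ref{dichotomy} (i), every tropical point is of cluster type, and there are finitely many pairs $(\bs,I)$.
Theorem \ref{introA} gives (ii), and Theorem \ref{arcs} gives (iv).
Clearly (ii) implies (iii).

Assume that (i) fails.
By Propositions \ref{dichotomy} (ii) and \ref{nonnormal}, some $S_0\cap\Gr_\lambda$ has a non-normal component $C$.
So (iv) fails.
Choose a component $Z$ of $X_\lambda(1)$ which is stable under $G(\cO_F)$ and has $C(Z)=C$.
By Proposition \ref{b=1}, its open subset $Z^\circ$ is not normal.
So (iii) fails, and $Z$ is not normal.
\end{proof}

\begin{rema}
Let $G=\GL_3$, $b=1$ and $\lambda=(m_1,m_2,m_3)$.
Then $Z=Z^\circ$ for all $Z$ by \cite[Lemma 4.2 and Theorem 6.1]{Shimada}.
There is a single exchange relation $u_{12}u_{23}=\Delta_1+\Delta_2$.
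For the word $(1,2,1)$ we have $\hy_1=\Delta_2/\Delta_1$, so $c_1=d_2-d_1=m_2$.
Thus $V_\tau$ is one of the two cluster tori if $m_2\neq0$, and $V_\tau=V$ if $m_2=0$.
These are the three cases of \cite[Theorem 6.1]{Shimada}.
For $\GL_4$ the cluster algebra has type $A_3$, and the three cases are replaced by the $45$ faces of the three-dimensional associahedron.
\end{rema}

We end with Springer fibers, over any algebraically closed field.
Let $G=\GL_n$, and use the reduced word $(1;\,2,1;\,\ldots;\,n-1,\ldots,1)$.
The initial cluster consists of the minors $x_{a,j}$ with rows $1,\ldots,a$ and columns $j-a+1,\ldots,j$, for $1\le a<j\le n$.

Let $\lambda$ be a partition of $n$, and let $\mathsf T$ be a standard tableau of shape $\lambda$.
Let $\lambda^{(j)}$ be the shape formed by the entries $1,\ldots,j$, padded with zeros to length $j$.
For a nilpotent matrix $e_0$ of Jordan type $\lambda$, consider the $e_0$-stable complete flags on whose $j$-th step $e_0$ has Jordan type $\lambda^{(j)}$ for all $j$.
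Their closure is the component of the Springer fiber attached to $\mathsf T$ \cite{Spaltenstein}.
We define the tropical point of $\mathsf T$ by
\begin{equation}
\label{tableau}
\tau_{a,j}=\lambda^{(j)}_{j-a+1}+\cdots+\lambda^{(j)}_j-a .
\end{equation}

\begin{proof}[Proof of Corollary \ref{introC}]
Let $\nu=(1,\ldots,1)$, and let $\mathfrak n_\lambda$ be the variety of strictly upper triangular matrices of Jordan type $\lambda$.
As in \cite{Lusztig}, the map $e\mapsto(t-e)K$ is an isomorphism $\mathfrak n_\lambda\cong S_\nu\cap\Gr_\lambda$.
Indeed, a point of the target is a sublattice of $\cO^n$.
By column reduction it has a unique basis matrix $t-e$ with $e$ constant and strictly upper triangular, and $t$ acts on the quotient as $e$.

The variety $\{g\in\GL_n\mid g^{-1}e_0g\in\mathfrak n_\lambda\}$ is a torsor over the Springer fiber under $B$.
It is also a torsor over $\mathfrak n_\lambda$ under the centralizer of $e_0$.
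Both groups are smooth and connected.
So the component attached to $\mathsf T$ corresponds to a component $C$ of $S_\nu\cap\Gr_\lambda$, and it is smooth if $C$ is.

For general $u\in\tC$, the upper left $j\times j$ block of $t^\nu u$ has elementary divisors $t^{\lambda^{(j)}}$.
Since $U_\nu\tC U(\cO)=\tC$, Lemma \ref{bigcell} for $\GL_j$ shows that the minimum of $v(x_{a,j})$ on $\tC$ is given by \eqref{tableau}.
Hence $C$ and $\mathsf T$ have the same tropical point, and Theorem \ref{arcs} applies.
\end{proof}

\end{document}
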